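\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Twin-width one via degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn, Jacob, K\"ohler, Paul, Reinald, and Wiederrecht proved that graphs of twin-width at most $1$ are permutation graphs and can be recognised in linear time. We give short proofs of both theorems, along the following lines:
\begin{itemize}
\item A single rule turns any $1$-contraction sequence into a transitive orientation.
\item The two orders of a permutation diagram define two Hamiltonian paths. A prime permutation graph has twin-width at most $1$ exactly when the union of these paths becomes $2$-degenerate after deleting an end of one of them.
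\item Hence repeatedly deleting vertices of degree at most $2$ from this union finds a $1$-contraction sequence in linear time, or shows that there is none.
\end{itemize}
\end{abstract}

\section{Introduction}

Twin-width measures how well the vertices of a graph can be merged, two groups at a time, while each group has mixed adjacency to only a few others. Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW} defined it, building on work of Guillemot and Marx~\cite{GM}. They showed that first-order model checking is fixed-parameter tractable when a sequence of merges of bounded width is supplied. Finding an optimal sequence is hard: it is NP-complete to decide whether the twin-width is at most $4$~\cite{BBD}. At the other end, the graphs of twin-width $0$ are the cographs. This paper concerns the next value.

\paragraph*{Previous results on graphs of twin-width at most $1$}
Bonnet, Kim, Reinald, Thomass\'e, and Watrigant~\cite{BKRTW} gave the first polynomial-time recognition algorithm. It reduces to prime graphs, tries every first contraction, and continues greedily. Heinrich, Lichter, Pakhomenko, and Ra{\ss}mann~\cite{HLPR} later used this procedure to bound the Weisfeiler--Leman dimension of the class.

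Ahn, Jacob, K\"ohler, Paul, Reinald, and Wiederrecht~\cite{AJKPRW} proved that the class consists of permutation graphs, and brought the running time down to linear. They build a permutation diagram by recursion on modules, and show that the last vertex reached by the red edge is one of its four extremal vertices. Most of their work then goes into a decomposition lemma. It analyses, through five claims, the modular decompositions of the neighbourhood and the non-neighbourhood of that vertex, and it justifies a recursive algorithm on the diagram. We know of no other proof of their theorems.

\paragraph*{Our results}
We reprove the inclusion in permutation graphs (Theorem~\ref{thm:perm}) and the linear-time algorithm, including the construction of the sequence (Theorem~\ref{thm:main}).

For the inclusion, we orient the edges directly along the contraction sequence. The argument uses no modules and no outside result.

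For the algorithm, we replace the decomposition lemma by an edge count. Let $H$ be the graph joining vertices that are consecutive on one of the two lines of the diagram. In the prime case, a proper subset of $k\ge2$ vertices spans at most $2k-3$ edges of $H$, and the sets swept out by the red edge attain this bound. So they grow by one vertex and two edges at a time, and recognition becomes a test for $2$-degeneracy (Theorem~\ref{thm:char}). This characterisation appears to be new. It also gives back the result of~\cite{AJKPRW} that a sequence can be chosen to follow any given diagram (Corollary~\ref{cor:follow}). We do not treat their results on distance-hereditary graphs.

The algorithm relies on Theorems~\ref{thm:gallai} and~\ref{thm:ms}, two classical results on permutation graphs and modules which~\cite{AJKPRW} also uses. Several ideas are borrowed. The reduction to prime graphs is from~\cite{BKRTW}, and Lemma~\ref{lem:chain} is a form of \cite[Lemma~31]{BKRTW}. Reading the sequence backwards, the interval property in Lemma~\ref{lem:intervals}, and trying the four extremal vertices are from~\cite{AJKPRW}. The observation behind $(\ast)$ below was used in~\cite{HLPR} to show that the edges between two parts form a chain graph; see also~\cite{BC}. The graph $H$ was introduced by Ahal and Rabinovich~\cite{AR} for pattern matching.

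\paragraph*{Perspectives}
The only sophisticated part of the algorithm is the preprocessing by Theorem~\ref{thm:ms}. It would be interesting to reach linear time without computing a permutation diagram first.

\paragraph*{Organisation}
Section~\ref{sec:prelim} fixes terminology and states the two classical results. Section~\ref{sec:perm} constructs a permutation diagram from a contraction sequence. Section~\ref{sec:algo} contains the characterisation and the algorithm.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite simple graph with vertex set $V$, with $n$ vertices and $m$ edges. Two disjoint non-empty vertex sets are \emph{complete} if all edges between them are present, \emph{anticomplete} if none is, and \emph{homogeneous} in either case. A \emph{module} is a non-empty set that is homogeneous to each vertex outside it. Two disjoint modules are homogeneous. We call $G$ \emph{prime} if $n\ge4$ and no module $M$ has $2\le|M|\le n-1$.

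The \emph{modular decomposition} of $G$ is a rooted tree whose nodes are modules. Its root is $V$, its leaves are the singletons, and each internal node is partitioned by its two or more children. One vertex from each child induces the \emph{quotient} of the node, which is complete, edgeless, or prime.

A graph is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbours. This property passes to subgraphs. So one can test it in linear time by deleting vertices of degree at most $2$, in any order, until nothing is left or no such vertex exists. On success, the reverse of the deletion order is a valid ordering.

\subsection{Permutation graphs}

A \emph{realiser}, or \emph{permutation diagram}, of $G$ is a pair $(\sigma,\tau)$ of linear orders on $V$ that disagree exactly on the adjacent pairs. Graphs with a realiser are \emph{permutation graphs}. A vertex is \emph{extremal} if it is first or last in $\sigma$ or in $\tau$. An \emph{interval} of an order is a set of consecutive vertices.

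\begin{observation}\label{obs:hom}
Let $A\subseteq X$, where $A$ is an interval of one order of a realiser and $X$ is an interval of the other. Then $A$ is homogeneous to each vertex outside $X$. In particular, an interval of both orders is a module.
\end{observation}

Indeed, such a vertex lies on one side of $A$ in each order.

An orientation is \emph{transitive} if $x\to y\to z$ implies $x\to z$. The next theorem is Gallai's uniqueness theorem for transitive orientations, applied to a prime graph and its complement.

\begin{theorem}[Gallai~\cite{Gallai}, see also~\cite{Golumbic}]\label{thm:gallai}
The realiser of a prime permutation graph is unique up to exchanging the two orders and reversing both of them.
\end{theorem}

\begin{theorem}[McConnell and Spinrad~\cite{MS}]\label{thm:ms}
In time $O(n+m)$, one can compute the modular decomposition of $G$, decide whether $G$ is a permutation graph, and if so compute a realiser.
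\end{theorem}

\subsection{Partitions and twin-width}

We use the standard description of contraction sequences by partitions. Two parts of a partition of $V$ form a \emph{red pair} if they are not homogeneous. A \emph{$1$-contraction sequence}, or \emph{$1$-sequence}, is a list $\cP_n,\dots,\cP_1$ of partitions of $V$ such that $\cP_n$ consists of singletons, $\cP_{i}$ arises from $\cP_{i+1}$ by merging two parts, and the red pairs of each $\cP_i$ are disjoint. A graph has \emph{twin-width at most $1$} if it has a $1$-sequence. Algorithms output the list of merges, naming each part after one of its vertices.

A $1$-sequence of $G$ is also one of the complement $\overline G$. It restricts to a $1$-sequence of any induced subgraph, once empty parts and repetitions are dropped.

\section{Orientations and permutation diagrams}\label{sec:perm}

\begin{theorem}[\cite{AJKPRW}]\label{thm:perm}
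If $G$ has twin-width at most $1$, then $G$ has a realiser.
\end{theorem}

As remarked in~\cite{AJKPRW}, it is enough to find transitive orientations, and the authors suggest Gallai's list of forbidden subgraphs for this purpose. We read an orientation off the sequence instead. For the rest of this section, fix a $1$-sequence $\cP_n,\dots,\cP_1$ of $G$. Call an orientation \emph{coherent} if, for any two parts of the same $\cP_i$, all edges between them point the same way.

\begin{lemma}\label{lem:orient}
$G$ has a coherent transitive orientation.
\end{lemma}

\begin{proof}
Go from $\cP_1$ to $\cP_n$. Whenever a part $C$ is split in two, give all edges between the two halves a common direction. Any such choices produce a coherent orientation. If $C$ is in no red pair, choose freely. Otherwise let $D$ be its partner. After the split, $D$ is homogeneous to at least one half. So we can name the halves $C^+$ and $C^-$ in such a way that
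\begin{equation}
D\text{ is complete to }C^+\text{ or anticomplete to }C^-.\tag{$\ast$}
\end{equation}
The edges between $C$ and $D$ are already oriented. If they leave $C$, orient from $C^+$ to $C^-$. If they enter $C$, orient from $C^-$ to $C^+$.

Let $x\to y\to z$, and consider the split that first puts $x,y,z$ in three different parts. It separates two of them inside a part $C$, while the third lies in another part $D$. By coherence, those two are not $x$ and $z$. So $y\in C$, and we can write $\{x,z\}=\{u,w\}$ with $u\in C$ and $w\in D$.

If $C$ and $D$ are homogeneous, the edge $yw$ shows that $uw$ is an edge. If they form a red pair, then our rule gives $u\in C^+$ and $y\in C^-$, both when $u=x$ and when $u=z$. The edge $yw$ and $(\ast)$ again show that $uw$ is an edge. By coherence it points the same way as $yw$, that is, $x\to z$.
\end{proof}

The passage to a realiser is the classical argument of Dushnik and Miller~\cite{DM}.

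\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Lemma~\ref{lem:orient} gives coherent transitive orientations $F$ of $G$ and $F'$ of $\overline G$. The tournament $F\cup F'$ has no directed triangle, since two consecutive arcs of it would lie in the same transitive orientation. Hence it is a linear order $\sigma$. Reversing $F$ gives a linear order $\tau$ in the same way, and $\sigma$ and $\tau$ disagree exactly on the edges of $G$.
\end{proof}

The algorithm needs two further facts about red pairs.

\begin{lemma}\label{lem:intervals}
Let $\{A,B\}$ be a red pair of some $\cP_i$. In the realiser just constructed, $A$ and $B$ are intervals of one order, and $A\cup B$ is an interval of the other.
\end{lemma}

\begin{proof}
The part of a vertex $w\notin A\cup B$ is homogeneous to $A$ and to $B$. By coherence, in neither order does $w$ lie between two vertices of $A$ or between two vertices of $B$.

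The edges between $A$ and $B$ have a common direction in $F$, and the non-edges have one in $F'$. These two directions agree in one of $\sigma,\tau$ and are opposite in the other. In the former order, one of $A,B$ entirely precedes the other, so both are intervals. In the latter, neither entirely precedes the other. So the smallest intervals containing $A$ and $B$ intersect, and their union is an interval equal to $A\cup B$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $G$ is prime, then $V$ has an ordering $v_1,\dots,v_n$ such that, for $3\le k\le n$, the set $X_k=\{v_1,\dots,v_k\}$ is the union of a red pair of $\cP_{n-k+2}$.
\end{lemma}

\begin{proof}
For $i\ge2$, a part of $\cP_i$ that is in no red pair is a module other than $V$, and hence a singleton.

We show for $k=n,\dots,2$ that $\cP_{n-k+2}$ consists of two parts covering a set $X_k$, together with $n-k$ singletons that are in no red pair. For $k=n$, take $X_n=V$. Suppose it holds for some $k\ge3$. The next split leaves three parts inside $X_k$, and every red pair is among them. Red pairs are disjoint, so one of the three is in no red pair. It is a singleton $\{v_k\}$, and we set $X_{k-1}=X_k\setminus\{v_k\}$. At the end, write $X_2=\{v_1,v_2\}$.

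For $k\ge3$, one of the two parts covering $X_k$ is not a singleton. It is therefore in a red pair, necessarily with the other.
\end{proof}

\section{Recognition in linear time}\label{sec:algo}

Let $G$ be a prime graph with a realiser $(\sigma,\tau)$. Joining the vertices that are consecutive in $\sigma$ gives a Hamiltonian path on $V$, and so does $\tau$. The \emph{incidence graph} $H$ is the union of these two paths, with edges counted with multiplicity. It has $2n-2$ edges and maximum degree at most $4$. Its vertices of degree at most $3$ are the extremal vertices, of which there are at most four. By Theorem~\ref{thm:gallai}, the two paths do not depend on the realiser.

\begin{theorem}\label{thm:char}
A prime permutation graph has twin-width at most $1$ if and only if $H-s$ is $2$-degenerate for some extremal vertex $s$.
\end{theorem}

Both directions rest on the same count. A \emph{run} of $X\subseteq V$ in an order is a maximal interval contained in $X$. Let $r(X)$ be the total number of runs of $X$ in $\sigma$ and in $\tau$, and let $e(X)$ be the number of edges of $H$ inside $X$. A run of $\ell$ vertices spans $\ell-1$ edges of its path, so
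\begin{equation}\label{eq:count}
e(X)=2|X|-r(X).
\end{equation}
If $r(X)=2$, then $X$ is a module by Observation~\ref{obs:hom}. As $G$ is prime,
\begin{equation}\label{eq:sparse}
e(X)\le 2|X|-3\qquad\text{whenever }2\le|X|\le n-1.
\end{equation}
In particular, $H$ has no parallel edges. The next two lemmas prove Theorem~\ref{thm:char}.

\begin{lemma}\label{lem:necessary}
If $G$ has twin-width at most $1$, then $H-s$ is $2$-degenerate for some extremal vertex $s$.
\end{lemma}

\begin{proof}
Since $H$ does not depend on the realiser, we may use the one from Section~\ref{sec:perm}. Take the ordering of Lemma~\ref{lem:chain}. For $3\le k\le n-1$, Lemma~\ref{lem:intervals} gives $r(X_k)\le3$, so $e(X_k)=2k-3$ by \eqref{eq:count} and~\eqref{eq:sparse}. Thus $v_k$ has exactly two earlier neighbours in $H$ for $4\le k\le n-1$, and trivially at most two for $k\le3$. So $H-v_n$ is $2$-degenerate. The vertex $v_n$ has degree $(2n-2)-(2n-5)=3$, so it is extremal.
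\end{proof}

Say that a $1$-sequence \emph{follows} $(\sigma,\tau)$ if every part, and the union of every red pair, is an interval of $\sigma$ or of $\tau$.

\begin{lemma}\label{lem:sufficient}
If $s$ is extremal and $H-s$ is $2$-degenerate, then $G$ has a $1$-sequence following $(\sigma,\tau)$. It can be computed from the realiser and $s$ in time $O(n)$.
\end{lemma}

\begin{proof}
Compute an ordering $v_1,\dots,v_{n-1}$ witnessing that $H-s$ is $2$-degenerate. Put $v_n=s$ and $X_k=\{v_1,\dots,v_k\}$. The numbers of earlier neighbours of $v_1,\dots,v_n$ in $H$ are at most
\[
0,\ 1,\ 2,\ \dots,\ 2,\ 3.
\]
These bounds add up to $2n-2$, the number of edges of $H$, so all are attained. Hence, for $2\le k\le n-1$, we have $e(X_k)=2k-3$ and $r(X_k)=3$. That is, $X_k$ is an interval of one order and has two runs $A_k,B_k$ in the other.

Let $\cQ_k$ be the partition into $A_k$, $B_k$, and singletons. By Observation~\ref{obs:hom}, its only possible red pair is $\{A_k,B_k\}$. We check that $\cQ_{k+1}$ arises from $\cQ_k$ by one merge, for $2\le k\le n-2$. By symmetry, assume that $X_k$ is an interval of $\tau$. Then at most one of the two edges of $H$ from $v=v_{k+1}$ to $X_k$ comes from $\tau$.
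\begin{itemize}
\item If one does, then $v$ extends $X_k$ in $\tau$ and extends exactly one of $A_k,B_k$ in $\sigma$. Merging $\{v\}$ with that run gives $\cQ_{k+1}$.
\item If neither does, then $v$ fills the gap between $A_k$ and $B_k$ in $\sigma$, and the runs of $X_{k+1}$ in $\tau$ are $X_k$ and $\{v\}$. Merging $A_k$ with $B_k$ gives $\cQ_{k+1}$.
\end{itemize}
Since $\cQ_2$ consists of singletons, $\cQ_2,\dots,\cQ_{n-1},\{X_{n-1},\{s\}\},\{V\}$ is a $1$-sequence, and it follows $(\sigma,\tau)$. Each step takes constant time if we store the ends of the three runs.
\end{proof}

For example, $\sigma=123456$ and $\tau=351624$ realise the $2\times3$ grid. After removing $s=1$ from $H$, we can delete $6,2,5,4,3$ in turn. The resulting sequence creates the parts $35$, $24$, $246$, $23456$, and $V$.

\begin{theorem}[\cite{AJKPRW}]\label{thm:main}
There is an algorithm that, given any graph $G$, runs in time $O(n+m)$ and either outputs a $1$-contraction sequence of $G$ or correctly reports that $G$ has twin-width more than $1$.
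\end{theorem}

\begin{proof}
Compute the modular decomposition by Theorem~\ref{thm:ms}. Represent each internal node by the representative of its first child. The edges of its quotient are then found by scanning the adjacency lists of the representatives of the other children. No list is scanned twice, so all quotients are built in total time, and have total size, $O(n+m)$.

For a complete or edgeless quotient, any order of merges is a $1$-sequence. For a prime quotient, compute a realiser by Theorem~\ref{thm:ms}, and test $H-s$ for $2$-degeneracy for each of the at most four extremal vertices $s$. If there is no realiser, or if all tests fail, reject. This is correct by Theorem~\ref{thm:perm} and Lemma~\ref{lem:necessary}, because the quotient is an induced subgraph of $G$. Otherwise Lemma~\ref{lem:sufficient} gives a $1$-sequence of the quotient. Each quotient takes time linear in its size.

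If no quotient is rejected, visit the internal nodes from the leaves up, and merge the children of each node according to the sequence of its quotient. When a node is reached, all current parts are modules. So the only red pairs that arise while it is processed are those of its quotient, and we obtain a $1$-sequence of $G$.
\end{proof}

The construction can also be made to respect a prescribed diagram. For this last statement only, we use the known fact that every node of the modular decomposition is an interval of both orders of every realiser (see~\cite{HP}).

\begin{corollary}[\cite{AJKPRW}]\label{cor:follow}
If $G$ has twin-width at most $1$, then every realiser of $G$ is followed by some $1$-sequence.
\end{corollary}

\begin{proof}
The realiser restricts to a realiser of each quotient. By the fact above, an interval of a restricted order expands to an interval of the corresponding order of $G$. Use these restricted realisers in the proof of Theorem~\ref{thm:main}, and for complete or edgeless quotients merge the children from left to right in $\sigma$.
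\end{proof}

\end{document}
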